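\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Weierstrass semigroups of small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ewt}{ewt}

\newcounter{pg}[section]
\renewcommand{\thepg}{\arabic{section}.\arabic{pg}}
\newcommand{\pg}[1]{\par\medskip\refstepcounter{pg}\label{#1}{\bf(\thepg)}\enspace\ignorespaces}
\newcommand{\pref}[1]{{\rm(\ref{#1})}}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\enspace\slshape}{\par\medskip}
\newenvironment{aside}[1]{\par\medskip\noindent{\sl #1.}\enspace}{\par\medskip}
\newenvironment{pf}{\par\noindent{\sl Proof.}\enspace}{\hfill$\square$\par\bigskip}
\parskip=\medskipamount

\begin{document}
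\maketitle

Let $P$ be a point on a smooth complex projective curve of genus $g$.
The pole orders of the functions which are regular outside $P$ form a
numerical semigroup with $g$ gaps. {\sc Hurwitz} \cite{Hu} asked which
semigroups arise in this way; they are called Weierstrass semigroups.
All semigroups of multiplicity at most five do \cite{Ma,K1,K3}, but
{\sc Buchweitz} \cite{Bu} found one of multiplicity 13 which does not.
The aim of this note is an existence theorem of Brill--Noether type for
semigroups whose genus is large compared with their multiplicity.

The {\sl effective weight\/} $\ewt(S)$ is the number of pairs $a<b$ with
$a$ a minimal generator and $b$ a gap of $S$. {\sc Pflueger} \cite{Pf}
showed that it bounds the codimension of the locus
$\cM^S_{g,1}\subset\cM_{g,1}$ of pointed curves with semigroup $S$. We say
that $S$ {\sl occurs properly\/} if this locus has a component of
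codimension exactly $\ewt(S)$. This is possible only for
$\ewt(S)\leq 3g-2$. Extending results of {\sc Eisenbud} and {\sc Harris}
\cite{EH} and {\sc Komeda} \cite{K2}, {\sc Pflueger} proved that $S$ occurs
properly if
$$
\ewt(S)\leq g-1\;.
$$
The multiplicity $m$ alone contributes $g-m+1$, so for fixed $m$ this covers
a bounded number of semigroups in each genus. Points with two prescribed
non-gaps were studied by {\sc Coppens} \cite{Co}.

Let $F$ be the largest gap of $S$ and $r$ the smallest element which is not
a multiple of $m$. Our main theorem states that $S$ occurs properly if
$$
\ewt(S)\leq 3g-11(F-r)-7m^2\;.
$$
The coefficient 3 cannot be raised, and there are families in which the two
error terms are an arbitrarily small fraction of $g$; see \pref{main}.
A second criterion has no error terms and allows any multiplicity:
$S$ occurs properly if for some integer $k\geq1$
$$
km<r\;,\qquad F<2km\;,\qquad g\leq (m+1)k\;.
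$$
Here $m+1$ cannot be replaced by $m+2$. It follows that for every numerical
semigroup $T$ containing $m$ the semigroup $\{0,m,\dots,km\}\cup(km+T)$ is
Weierstrass for large $k$, and that in each multiplicity a positive
proportion of all semigroups is Weierstrass.

We view the curves as $m$-fold covers of a line. We write down a singular
rational cover with semigroup $S$ and smooth its singularities. This in
general changes the semigroup, but the change can be undone by moving the
tangent data of the singular points. The smoothings are obtained by sweeping
out cones, as in {\sc Pinkham}'s thesis \cite{Pi}. Most of the work goes
into showing that enough of these singularities are smoothable.

The idea of pinching fibres of a cover and smoothing the result is taken
from {\sc Deopurkar} and {\sc Patel} \cite{DP}. They prove that every vector
bundle on a curve becomes a Tschirnhausen bundle after a sufficiently high
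twist. {\sc Vakil} and {\sc Vemulapalli} \cite{VV} realise a positive
proportion of the candidate bundles on $\PP^1$. These results concern the
splitting type only. For a semigroup one has to prescribe in addition a
point of total ramification and the pole order there of each summand.

We do not determine all Weierstrass semigroups of a given multiplicity, and
the constants 11 and 7 are not claimed to be optimal.

\section{Pole orders in families}

\pg{kunz}
Let $S$ be a numerical semigroup of multiplicity $m\geq2$ and put $n=m-1$.
For $1\leq i\leq n$ we write the smallest element of $S$ congruent to $i$
modulo $m$ as
$$
a_i=k_im+i\;.
$$
The $k_i$ are the {\sl Kunz coordinates\/} of $S$. One has $g=\sum k_i$,
$r=\min a_i$ and $F=\max a_i-m$. The minimal generators are among
$m,a_1,\dots,a_n$. Every vector of positive integers with
$\max k_i\leq2\min k_i$ comes from a semigroup.

The semigroup of pole orders is also defined for a smooth point $P$ on an
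integral projective curve $Y$. Its number of gaps is the arithmetic genus,
and $h^1(Y,aP)$ is the number of gaps larger than $a$.

\pg{obstr}
Consider a deformation $(Y_\tau,P)$ of such a pair $(Y_0,P)$ over a smooth
germ $(T,0)$. Fix $a$. By the base change theorem there is a holomorphic
family of linear maps
$$
\varphi_a(\tau)\colon H^0(Y_0,aP)\longrightarrow H^1(Y_0,aP)\;,
\qquad\varphi_a(0)=0\;,
$$
whose kernel and cokernel give the cohomology of $\cO(aP)$ after any base
change. Let $z\in H^0(Y_0,aP)$ have a pole of order exactly $a$, and put
$\Phi_z(\tau)=\varphi_a(\tau)z$. Over the zero set of $\Phi_z$ the function
$z$ extends to a family $z_\tau$, again with pole order $a$.

At a point where $\varphi_a$ vanishes, the differential of $\Phi_z$ sends a
tangent vector to the obstruction in $H^1(Y_\tau,aP)$ against extending
$z_\tau$ to the corresponding first order deformation. We call it the
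{\sl obstruction map\/} of $z_\tau$.

\pg{crit}
Suppose now that $T=G\times(\C,0)$, with $\ep$ the coordinate on the second
factor, and that the curves come with a flat family of finite maps
$x\colon Y_\tau\to\PP^1$ with pole divisor $mP$. Let $S$ be the semigroup of
$(Y_0,P)$, of multiplicity $m$. Choose functions $z_1,\dots,z_n$ on $Y_0$,
regular outside $P$, with pole orders $a_1,\dots,a_n$.

\begin{claim}{Lemma}
Suppose that $Y_\tau$ is smooth for $\ep\neq0$, and that the obstruction maps
of the $z_i$ together give a surjection
$T_0G\to\bigoplus_iH^1(Y_0,a_iP)$. Then $S$ occurs properly.
\end{claim}

\begin{pf}
Let $\Phi=(\Phi_{z_1},\dots,\Phi_{z_n})$. By the implicit function theorem
there are points $\tau$ arbitrarily near $0$ with $\Phi(\tau)=0$,
$\ep\neq0$ and $d_\tau\Phi$ surjective. The curve $C=Y_\tau$ is smooth of
genus $g$. Its semigroup contains $m$ and all $a_i$, so it equals $S$.
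In particular $h^0(C,a_iP)=h^0(Y_0,a_iP)$, and therefore
$\varphi_{a_i}(\tau)=0$.

We apply \pref{obstr} to the versal deformation of $(C,P)$, with tangent
space $H^1(\Theta_C(-P))$. The obstruction map of $x$ is induced by the
non-zero map $dx\colon\Theta_C(-P)\to\cO(mP)$, so it is surjective. Its
kernel contains the image of $T_\tau T$, and the obstruction maps of the
$z_{i,\tau}$ send this image onto $\bigoplus H^1(C,a_iP)$. The obstruction
maps of $x$ and the $z_{i,\tau}$ are therefore jointly surjective.

Keep only the functions $z$ whose pole orders are minimal generators. The
common zero set of their $\Phi_z$ is a manifold of codimension $\ewt(S)$.
On it the semigroup is $S$. Conversely, where the semigroup is $S$ the
matrices $\varphi_a$ vanish, and so do the $\Phi_z$.
\end{pf}

\section{Singularities with smooth branches}

\pg{real}
Let $\one=(1,\dots,1)\in\C^m$. Write $n=j+l$ and let $G_j$ be the
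Grassmannian of subspaces $H\subset\C^m$ of codimension $j$ which contain
$\one$. Its dimension is $jl$. For $H\in G_j$ and $\alpha\geq1$ consider the
graded ring
$$
A(\alpha,H)=\C[u]\one+u^\alpha H+u^{\alpha+1}\C[u]^m\;\subset\;\C[u]^m\;.
$$
It defines a curve singularity $X(\alpha,H)$ with $m$ smooth branches,
together with a flat map $u$ of degree $m$ to the line.

Let $\Gamma$ be a smooth projective curve and $\xi$ a function on it whose
pole divisor $D=q_1+\dots+q_m$ is reduced. For $d\geq0$ let
$H_d\subset\C^m$ be the space of leading coefficients
$\bigl((\phi/\xi^d)(q_\nu)\bigr)_\nu$ of the functions
$\phi\in H^0(\Gamma,dD)$.

\begin{aside}{Definition}
The pair $(\Gamma,\xi)$ is a {\sl realisation\/} of $(\alpha,H)$ if
$\bigoplus H_du^d=A(\alpha,H)$. We call $(\alpha,H)$ {\sl good\/} if there is
a holomorphic family of realisations of the pairs $(\alpha,H')$, with $H'$
running through a neighbourhood of $H$ in $G_j$.
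\end{aside}

By Riemann--Roch $(\Gamma,\xi)$ realises $(\alpha,H)$ for some $H\in G_j$ if
and only if
\begin{equation}\label{open}
g(\Gamma)=(\alpha-1)n+j\;,\qquad h^0((\alpha-1)D)=\alpha\;,\qquad
h^1(\alpha D)=0\;.
\end{equation}
These conditions are open. The realisations are therefore parametrised by a
scheme of finite type, and $H_\alpha$ defines a morphism from it to $G_j$.
If the image is Zariski dense, then by generic smoothness $(\alpha,H)$ is
good for {\sl general\/} $H$, that is, for all $H$ in a dense Zariski open set.

\pg{sweep}
A realisation gives a smoothing of $X(\alpha,H)$, cf.~\cite{Pi}. In the ring
$R=\bigoplus_{d\geq0}H^0(\Gamma,dD)$ let $\ep$ and $u$ be the elements of
degree one given by the functions $1$ and $\xi$. Then
$R/\ep R=A(\alpha,H)$, so $R$ is free of rank $m$ over $\C[u,\ep]$. The fibre
over $\ep\neq0$ is $\Gamma\setminus D$, mapped to the line by $u=\ep\xi$.

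The numbers $h^0(dD)$ depend only on $m$, $\alpha$ and $j$, so the
construction works in families. For a good pair we get a deformation over
$(G_j,H)\times(\C,0)$, which is the family of the $X(\alpha,H')$ for $\ep=0$
and has smooth fibres for $\ep\neq0$.

These deformations can be globalised. Let $x\colon Y\to\PP^1$ be a finite map
from a reduced curve. Suppose that at a point $y\in Y$ it is isomorphic to
$X(\alpha,H)$ with $u=x-x(y)$; the number of branches may be less than the
degree of $x$. For small $\ep$ the branch points of $\ep\xi$ lie near $0$.
Over a fixed small annulus around $x(y)$ the local family is thus a trivial
covering, and we glue it there to the constant family. We can do this at
several points at once, with the same parameter $\ep$.

\pg{two}
We first treat small codimension. Write
$H=\{v\mid\sum v_\nu\gamma_\nu=0\}$ with vectors $\gamma_\nu\in\C^j$. These
form the Gale transform of the tangent directions of $X(1,H)$. Its relation
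with the canonical map of a smoothing is well known \cite{St}.

\begin{claim}{Lemma}
If $j\leq2$ and any $j$ of the vectors $\gamma_\nu$ are linearly independent,
then $(1,H)$ is good.
\end{claim}

\begin{pf}
Take a curve $\Gamma$ of genus $j$ and identify $\C^j$ with
$H^0(\omega_\Gamma)^*$. If $j\leq1$, choose any distinct points $q_\nu$.
If $j=2$, choose $\Gamma$ such that the canonical double cover of $\PP^1$ is
unbranched over the distinct points $[\gamma_\nu]$, and take $q_\nu$ above
$[\gamma_\nu]$. At $q_\nu$ there is a principal part with a simple pole whose
residue pairing with $H^0(\omega_\Gamma)$ is $\gamma_\nu$; for $j=0$ take any
one. As $\one\in H$ we have $\sum\gamma_\nu=0$, so these principal parts come
from a function $\xi$.

For the same reason $v\in H_1$ if and only if $\sum v_\nu\gamma_\nu=0$.
Moreover $h^1(D)=0$, because $m\geq j+1>2j-2$. This gives a realisation.
The $q_\nu$ and $\xi$ can be chosen to depend holomorphically on $H$.
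\end{pf}

\pg{five}
The other extreme is that of subspaces of small dimension. It amounts to a
statement about hyperplane sections of non-special curves in $\PP^{l+1}$.
For $l\leq3$ see also {\sc Larson} \cite{La}; the coefficient 3 in our main
theorem depends on the case $l=4$.

\begin{claim}{Lemma}
If\/ $1\leq l\leq4$, then $(1,H)$ is good for general $H$.
\end{claim}

\begin{pf}
Take a rational normal curve in $\PP^{l+1}$ with parameter $z$. We identify
linear forms with polynomials in $z$ of degree at most $l+1$. Choose $2j$
distinct finite points $p_\nu,q_\nu$ on it. Let $C$ be the nodal curve
obtained by attaching a line at each pair $p_\nu,q_\nu$. Mapping the lines to
the chords gives an immersion $C\to\PP^{l+1}$. It has degree $m$ and genus
$j$, it is given by a complete linear system, and $H^1(\cO_C(1))=0$. Let $N$
be its normal bundle. We claim that $H^1(N(-1))=0$ for a suitable choice of
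the points.

Granting this, let $D$ be the divisor cut out by a transversal hyperplane.
Then $H^1(N)=0$, so the deformation space of the immersion is smooth. Its
general member is a smooth curve, because by non-speciality the map extends
to a smoothing of $C$. As $H^0(N)\to H^0(N|_D)$ is onto, an open set of
$m$-tuples in the hyperplane is cut out by smooth, non-special, linearly
normal curves of genus $j$. Now $H$ determines $m$ points in
$\PP(H^*)\cong\PP^l$. If they are cut out by such a curve $\Gamma$, then
$H^0(\Gamma,D)/\C=H$, and a function $\xi$ lifting $\one$ gives a realisation
of $(1,H)$. The Lemma follows by \pref{real}.

We prove the claim. Put $Q_\nu=(z-p_\nu)(z-q_\nu)$. A basis of
$H^0(\omega_C)$ consists of the forms $\omega_\nu$ which equal $dz/Q_\nu$ on
the rational normal curve and vanish on all lines but the $\nu$-th. The dual
of $H^1(N(-1))$ is $H^0(N^*(1)\otimes\omega_C)$. It consists of the tuples of
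linear forms $\ell_\nu$ satisfying
$$
\sum\ell_\nu\omega_\nu=0\quad\text{in }\omega_C\;,\qquad
\sum d\ell_\nu\otimes\omega_\nu=0\quad\text{in }\Omega^1_C\otimes\omega_C
$$
in every local trivialisation of $\cO(1)$. On the rational normal curve this
says $\sum\ell_\nu/Q_\nu=\sum\ell'_\nu/Q_\nu=0$. Looking at the poles we find
$\ell_\nu=Q_\nu^2\lambda_\nu$ with $\deg\lambda_\nu\leq1$. The two equations
and the derivative of the first then give
$$
\sum Q_\nu\lambda_\nu=0\;,\qquad\sum Q_\nu\lambda'_\nu=0\;.
$$
If $j\leq3$ we choose the $Q_\nu$ linearly independent. Then the constants
$\lambda'_\nu$ vanish, and hence also the $\lambda_\nu$.

For $j\geq4$ we use the torsion of $\Omega^1_C$. At the node $p_\nu$ write
$C$ as $st=0$, with $s=z-p_\nu$ and $t$ a coordinate on the line. The stalk
of $\Omega^1_C$ is $\C\{s\}ds\oplus\C\{t\}dt\oplus\C\,s\,dt$. The form
$\omega_\nu$ generates $\omega_C$, and for $\mu\neq\nu$ the quotient
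$\omega_\mu/\omega_\nu$ is $Q_\nu/Q_\mu\in s\,\C\{s\}$. As $\ell_\nu$
vanishes on the chord, $d\ell_\nu$ lies in the first summand. The coefficient
of $s\,dt$ in the second equation thus shows that the linear form
$\sum_{\mu\neq\nu}\ell_\mu/Q_\mu(p_\nu)$ has derivative zero along the chord
at $p_\nu$. By the first equation it vanishes at $p_\nu$. So it vanishes on
the chord, and in particular at $q_\nu$. Treating $q_\nu$ in the same way, we
obtain
$$
\sum_{\mu\neq\nu}\frac{Q_\mu(q_\nu)^2}{Q_\mu(p_\nu)}\lambda_\mu(q_\nu)=0\;,
\qquad
\sum_{\mu\neq\nu}\frac{Q_\mu(p_\nu)^2}{Q_\mu(q_\nu)}\lambda_\mu(p_\nu)=0\;.
$$
Choose distinct numbers $w_\nu$, $\nu\in\Z/j$, and take
$p_\nu=w_\nu+\delta$, $q_\nu=w_{\nu+1}$. Multiply the equations by $\delta$
and let $\delta$ tend to $0$. In the first only the term $\mu=\nu-1$
survives, in the second only $\mu=\nu+1$, both with non-zero coefficient.
The limit system is
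$$
\lambda_\nu(w_{\nu+2})=\lambda_\nu(w_{\nu-1})=0\;,\qquad\nu\in\Z/j\;.
$$
Since $j\geq4$ it has only the zero solution. The same is then true for small
$\delta\neq0$.
\end{pf}

\pg{all}
The general case is assembled from these two, applied to subsets of the
branches.

\begin{claim}{Proposition}
For $j,l\geq1$ there is an integer $\alpha\geq1$ with
$$
\alpha\leq\frac{jl}{2n}+\frac92\;,
$$
such that $(\alpha,H)$ is good for general $H\in G_j$.
\end{claim}

\begin{pf}
Put $j'=\lceil j/2\rceil$, $l'=\lceil l/4\rceil$,
$\beta=\lceil j'l'/(j'+2l')\rceil$ and $\alpha=2\beta+1$. Then
$\beta\leq l'$, and the bound on $\alpha$ follows from
$$
\frac{j'l'}{j'+2l'}\leq\frac{(j+1)(l+3)}{4(n+4)}\leq\frac{jl}{4n}+\frac34\;.
$$

Index the coordinates of $\C^m$ by a disjoint union $\{0\}\cup J\cup L$, with
$|J|=j$ and $|L|=l$. We first cover $J\times L$ by blocks
$J_\nu\times L_\nu$. Divide $J$ into $j'$ groups of size at most two, and $L$
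into $l'$ groups of size at most four. This cuts $J\times L$ into an array of
cells with $j'$ rows and $l'$ columns. In row $\mu$ mark the cells in the
columns $\mu\beta+1,\dots,\mu\beta+\beta$, taken modulo $l'$. Each column
then has at least $\lfloor j'\beta/l'\rfloor\geq j'-2\beta$ marked cells. As
blocks we take the union of the marked cells of a column and the union of the
unmarked cells of a row, leaving out empty ones. Every block has
$|J_\nu|\leq2$ or $|L_\nu|\leq4$. An element of $L$ lies in at most
$2\beta+1=\alpha$ of the sets $L_\nu$, and an element of $J$ in at most
$\beta+1=(\alpha+1)/2$ of the sets $J_\nu$.

Choose distinct $u_\nu\in\C$ and general $J_\nu\times L_\nu$ matrices
$X^\nu$. Take $m$ copies of $\PP^1$ with coordinate $u$. Over $u_\nu$ glue
the sheets in $\{0\}\cup J_\nu\cup L_\nu$ to a singularity $X(1,H_\nu)$,
where $H_\nu$ is given by
$$
v_b-v_0=\sum_{a\in L_\nu}X^\nu_{ba}(v_a-v_0)\;,\qquad b\in J_\nu\;.
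$$
A function which is zero on sheet $0$ and has components $\phi_a$, $\psi_b$
is regular at this point if and only if
$$
\phi_a(u_\nu)=0\;,\qquad\psi_b(u_\nu)=0\;,\qquad
\psi'_b(u_\nu)=\sum_{a\in L_\nu}X^\nu_{ba}\phi'_a(u_\nu)
$$
for $a\in L_\nu$ and $b\in J_\nu$. This is one condition on $\phi_a$ and two
on $\psi_b$. Over further values of $u$ join sheets to sheet $0$ by nodes,
until there are exactly $\alpha$ conditions on each $\phi_a$ and $\alpha+1$
on each $\psi_b$. Call the resulting curve $Y$, and let $D$ be its fibre over
$\infty$. The arithmetic genus is $\alpha l+(\alpha+1)j-n=(\alpha-1)n+j$.

In a section of $\cO_Y(\alpha D)$ which is zero on sheet $0$, each $\phi_a$ is
a constant multiple of a fixed monic polynomial of degree $\alpha$ with
simple roots. These constants are arbitrary, and they determine the $\psi_b$
by Hermite interpolation. Hence $h^0((\alpha-1)D)=\alpha$ and
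$h^0(\alpha D)=\alpha+1+l$, so $Y$ satisfies (\ref{open}).

The space $H_\alpha$ of $Y$ is given by equations
$v_b-v_0=\sum_aX_{ba}(v_a-v_0)$, and
$$
X_{ba}=\sum_{\nu:\;(b,a)\in J_\nu\times L_\nu}c^\nu_{ba}X^\nu_{ba}
$$
with constants $c^\nu_{ba}$ depending only on the positions of the singular
points. They are not zero. Indeed $\phi'_a(u_\nu)\neq0$, and the polynomial
with derivative $1$ at $u_\nu$ and all other Hermite data zero has $\alpha$
roots counted with multiplicity, hence degree exactly $\alpha$. As the blocks
cover $J\times L$, the linear map $(X^\nu)\mapsto X$ is onto. The spaces
$H_\alpha$ of our curves $Y$ are therefore dense in $G_j$.

By \pref{two} and \pref{five} all singularities of $Y$ have realisations, so
by \pref{sweep} the cover $Y\to\PP^1$ can be smoothed. The nearby smooth
curves satisfy (\ref{open}), and their spaces $H_\alpha$ converge to that of
$Y$, because $h^1(\alpha D)=0$. So the subspaces with a realisation are dense
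in $G_j$.
\end{pf}

\begin{aside}{Remark}
Only the additive constant can be improved. A realisation has at most
$2\alpha n+2j$ branch points, so the general $H$ cannot be realised if
$\alpha<jl/2n-1$.
\end{aside}

\section{The construction}

\pg{data}
Let $B=\C[t]$ and let $x\in B$ have degree $m$. Fix $e\in\{0,1\}$. Put
$y_0=1$ and choose $y_i\in B$ of degree $em+i$ for $1\leq i\leq n$. The module
$M=\bigoplus_{i=0}^n\C[x]y_i$ has codimension $en$ in $B$ and contains
polynomials of every degree $\geq em$. The determinant $\Delta\in\C[x]$ of
the inclusion $M\subset B$ has degree $en$.

Choose a non-empty finite set of distinct regular values $x_p$ of $x$, and
for each $p$ an integer $\alpha_p\geq1$ and a subset
$I_p\subset\{1,\dots,n\}$. We assume that the zeros of $\Delta$ are simple,
that they occur among the $x_p$, and that $I_p=\emptyset$ for them. Put
$$
f=\prod_p(x-x_p)^{\alpha_p}\;,\qquad h_i=\prod_{p:\;i\in I_p}(x-x_p)\;,
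$$
so $h_0=1$. For $b\in B$ we write $b|_p\in\C^m$ for the vector of its values
on the fibre over $x_p$. Let $H_p$ be the span of the vectors $h_iy_i|_p$,
$0\leq i\leq n$. If $\Delta(x_p)\neq0$, the $y_i|_p$ with $i\notin I_p$ form a
basis of $H_p$. Otherwise $H_p$ is the image of $M$, which is a hyperplane.

\pg{glue}
\begin{claim}{Proposition}
If all pairs $(\alpha_p,H_p)$ are good, then the numbers
$$
k_i=e+\sum_p\alpha_p+\#\{p\mid i\in I_p\}
$$
are the Kunz coordinates of a semigroup which occurs properly.
\end{claim}

\begin{pf}
Let $G$ be the product of the germs of the Grassmannians at the points $H_p$.
For $H'=(H'_p)\in G$ put
$$
N_{H'}=\{b\in B\mid b|_p\in H'_p\text{ for all }p\}\;,\qquad
A_{H'}=\C[x]+fN_{H'}\;.
$$
Then $A_{H'}$ is the ring of a rational curve whose only singularities are
the $X(\alpha_p,H'_p)$, lying over the $x_p$. We complete it by the smooth
point $P$ with $t=\infty$. By \pref{sweep} this family extends to a family of
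covers over $G\times(\C,0)$ with smooth fibres for $\ep\neq0$.

Let $Y_0$, $A$ and $N$ belong to the origin of $G$. The module $N$ contains
$\bigoplus\C[x]h_iy_i$. Both have codimension $en+\sum|I_p|$ in $B$, so they
are equal. Thus $A$ has the $\C[x]$-basis $1,z_1,\dots,z_n$, where
$z_i=fh_iy_i$ has degree $a_i=k_im+i$ in $t$. The semigroup of $(Y_0,P)$ has
therefore the stated Kunz coordinates.

It remains to check the surjectivity in Lemma \ref{crit}. We have
$$
H^1(Y_0,a_iP)=B/(A+B_{\leq a_i})\;.
$$
A tangent vector to $G$ is a collection of linear maps
$\psi_p\colon H_p\to\C^m/H_p$ with $\psi_p(\one)=0$. Over the dual numbers
$\C[\delta]$ the function $z_i$ extends on the affine part to $z_i+\delta fv$,
for any $v\in B$ with
\begin{equation}\label{lift}
v|_p\equiv\psi_p(h_iy_i|_p)\pmod{H_p}\qquad\text{for all }p\;.
\end{equation}
Near $P$ it extends as $z_i$. So its obstruction is, up to sign, the class of
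$fv$.

Fix $i$ and let $v\in h_iM$. If $i\in I_p$ or $\Delta(x_p)=0$, then
$v|_p\in H_p$ and we take $\psi_p=0$. For the other $p$ the non-zero vectors
$h_{i'}y_{i'}|_p$ form a basis of $H_p$ which contains $h_iy_i|_p$. Let
$\psi_p$ send this basis vector to $v|_p$ and the others to zero. Then
(\ref{lift}) holds. For this tangent vector the obstruction of $z_i$ is the
class of $fv$, and those of the other $z_{i'}$ vanish. Finally $fh_iM$
contains polynomials of every degree $\geq a_i-i$, so the classes $fv$ fill
$H^1(Y_0,a_iP)$.
\end{pf}

\section{Existence theorems}

\pg{main}
\begin{claim}{Theorem}
Let $S$ be a numerical semigroup of multiplicity $m\geq2$ and genus $g$, with
largest gap $F$, and let $r$ be its smallest element not divisible by $m$. If
$$
\ewt(S)\leq3g-11(F-r)-7m^2\;,
$$
then $S$ is a Weierstrass semigroup, and $\cM^S_{g,1}$ has a component of
codimension $\ewt(S)$.
\end{claim}

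\begin{pf}
Put $k=\min k_i$, $\rho=\max k_i-k$ and $W=\sum_{i<i'}|k_i-k_{i'}|$.
The generator $m$ contributes $g-n$ to the effective weight. The hypothesis
therefore gives $11(F-r)<2g\leq2F$, so $F<2r$. An element $a_i$ which is not a
minimal generator is at least $2r$. Thus every $a_i$ below a gap is a minimal
generator. If $k_i<k_{i'}$, at least $k_{i'}-k_i-1$ gaps congruent to $i'$
exceed $a_i$. Hence
\begin{equation}\label{weight}
\ewt(S)\geq g-n+W-\binom n2=g+W-\frac{mn}2\;.
\end{equation}
Moreover $n\rho\leq m\rho\leq F-r+2n$. As $22n+\frac52mn\leq7m^2$, the
hypothesis implies $W+11n\rho+2mn\leq2g$. With $g\leq n(k+\rho)$ we get
\begin{equation}\label{budget}
m+\frac W{2n}+\frac92\rho\leq k\;.
\end{equation}

For $1\leq p\leq\rho$ let $I_p=\{i\mid k_i\geq k+p\}$ and $j_p=|I_p|$. Then
$1\leq j_p<n$ and $W=\sum j_p(n-j_p)$. Let $\alpha_p$ be the integer given by
Proposition \ref{all} for $j=j_p$. By (\ref{budget}) we have
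$m+\sum\alpha_p\leq k$. We add indices $p$ with $I_p=\emptyset$ and
$\alpha_p=1$ until equality holds, and choose distinct non-zero numbers $x_p$.

We use the construction \pref{data} with $x=t^m$ and $e=1$. Start with
$y_i=(x-c_i)t^i$, where the $c_i$ are distinct, non-zero and different from
the $x_p$. Then $\Delta=\prod(x-c_i)$. Over $c_i$ the image of $M$ is the
hyperplane $\sum_\nu t_\nu^{-i}v_\nu=0$, with $t_\nu$ the $m$-th roots of
$c_i$. It satisfies the condition of Lemma \ref{two}. Under a small
perturbation of the $y_i$ the zeros of $\Delta$ stay simple, they avoid $0$
and the $x_p$, and this condition persists.

Adding polynomials of degree less than $m$ changes the vectors $y_i|_p$
arbitrarily, for any one $p$. A general small perturbation thus makes each
$H_p$ general, so that $(\alpha_p,H_p)$ is good. We now include the $n$ zeros
of $\Delta$ among the $x_p$, with $\alpha_p=1$. Then $e+\sum\alpha_p=k$, and
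Proposition \ref{glue} gives the semigroup $S$.
\end{pf}

\begin{aside}{Remark}
Let the Kunz coordinates be $k,k+q,\dots,k+(n-1)q$ in any order, with
$q\geq1$ and $(n-1)q\leq k$. Then $W=q\binom m3$, $F-r<qm^2$ and
$\ewt(S)\leq g+W$. By the Theorem $S$ occurs properly if
$2g\geq W+18qm^2$. By (\ref{weight}) it cannot do so if $2g<W-m^2$. The two
bounds differ by a factor $1+O(1/m)$. In particular one finds components of
codimension larger than $2g$, contrary to a conjecture in \cite[\S1.1]{Pf}.
\end{aside}

\pg{second}
The singularities of Lemma \ref{two} need no general position argument for
the $y_i$. Using only these we avoid the error terms.

\begin{claim}{Theorem}
Suppose that $km<r$, $F<2km$ and $g\leq(m+1)k$ for some integer $k\geq1$. Then
$S$ is a Weierstrass semigroup, and $\cM^S_{g,1}$ has a component of
codimension $\ewt(S)$.
\end{claim}

\begin{pf}
The hypotheses say that $k\leq k_i\leq2k$ and $\sum(k_i-k)\leq2k$. Make a list
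in which each $i$ appears $k_i-k$ times in succession. For $1\leq p\leq k$ let
$I_p$ consist of the entries in the positions $p$ and $p+k$, as far as they
exist. Then $|I_p|\leq2$, and $i$ lies in exactly $k_i-k$ of these sets.

Take $e=0$, $y_i=t^i$ and $\alpha_p=1$. Choose distinct numbers $x_p$ and a
general polynomial $x$ of degree $m$. The condition of Lemma \ref{two} for
$H_p$ means that all maximal minors of the matrix $(t_\nu^i)$ are non-zero,
where $i$ runs through $\{0,\dots,n\}\setminus I_p$ and $t_\nu$ through the
roots of $x-x_p$. These minors are non-zero polynomials in the $t_\nu$, so the
condition holds. Proposition \ref{glue} applies.
\end{pf}

\begin{claim}{Corollary}
Let $T$ be a numerical semigroup containing an integer $m\geq2$. Then
$\{0,m,\dots,km\}\cup(km+T)$ is a Weierstrass semigroup for every
$k\geq\max(1,g(T))$. In particular every numerical semigroup is an iterated
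blow-up of a Weierstrass semigroup.
\end{claim}

\begin{pf}
The Kunz coordinates have the form $k+k'_i$ with $k'_i\geq0$ and
$\sum k'_i=g(T)$. Each blow-up lowers $k$ by one.
\end{pf}

Often a much smaller $k$ suffices. For {\sc Buchweitz}' semigroup $T$, with
gaps $1,\dots,12,19,21,24,25$, the semigroup $\{0\}\cup(13+T)$ has $m=13$,
$r=27$, $F=38$ and $g=28$. It is Weierstrass by the Theorem, although its
first blow-up is not.

\begin{claim}{Corollary}
For fixed $m$ and large $g$ the proportion of Weierstrass semigroups among all
semigroups of multiplicity $m$ and genus $g$ is bounded below by a positive
constant.
\end{claim}

\begin{pf}
There are at most $g^{m-2}$ such semigroups. If $\eta>0$ is small and $g$ is
large, every integer vector with $\sum k_i=g$ and $|k_i-g/n|\leq\eta g$ comes
from a semigroup satisfying the hypotheses of the Theorem, with
$k=\min k_i$. The number of these vectors is at least a positive constant
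times $g^{m-2}$.
\end{pf}

\pg{sharp}
Finally we show that the factor $m+1$ in Theorem \ref{second} cannot be
replaced by $m+2$, whatever the value of $k$.

\begin{claim}{Proposition}
Let $k\geq1$, $m\geq32k$ and $d=4k+1$. The semigroup with $k_i=2k$ for
$i\in\{m-1-d,\,m-d,\,m-1\}$ and $k_i=k$ otherwise has $km<r$, $F<2km$ and
$g=(m+2)k$. It is not a Weierstrass semigroup.
\end{claim}

\begin{pf}
Put $c=2km-2-d$. Among the gaps are $c+1$, $c+2$ and $c+d+1$. A smooth curve
with this semigroup has holomorphic differentials vanishing at $P$ to the
orders $c$, $c+1$ and $c+d$. They define a map to the plane, given by a net of
degree at most $2g-2-c=8k+1$. The map is an immersion at $P$, and the image
has there contact of order $d$ with a line. So the image has degree at least
$d$. As $8k+1<2d$, the map is birational onto its image. This forces
$(m+2)k\leq4k(8k-1)$, contrary to the choice of $m$.
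\end{pf}

\end{document}
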